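\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem*{tm*}{Theorem}
\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}

\newcommand{\Mk}{\mathscr{M}_\kappa}
\newcommand{\her}{\mathcal{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\seq}[1]{\langle #1\rangle}

\newcommand{\maintext}{Suppose that $\kappa$ is weakly compact.
\begin{enumerate}
\item In $\Mk$, $\kappa$-$\DC$ holds and $\kappa$ is weakly compact.
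\item Every $A\in\Mk$ of size ${\leq}\kappa$ in $V$ has a wellorder in $\Mk$.
This applies in particular to all $A\in\Mk\cap(\her_{\kappa^+})^V$.
\item If $\pow(\kappa)\cap\Mk$ has size $\kappa$ in $V$, then $\kappa$ is
measurable in $\Mk$, and each $x\in\pow(\kappa)\cap\Mk$ has a sharp, which
belongs to $\Mk$.
\item Let $\gamma\leq\kappa$ and let $\mu$ be, in $\Mk$, a countably complete
ultrafilter over $\gamma$. Then $\Ult(\Mk,\mu)$ is wellfounded, and the
ultrapower map $\Mk\to\Ult(\Mk,\mu)$ is fully elementary.
\end{enumerate}}

\newcommand{\inacctext}{If $\kappa$ is inaccessible, then
$\Mk\models\gamma$-$\DC$ for every limit ordinal $\gamma<\kappa$.}

\title{Choice in local mantles via cluster points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We work in $\ZFC$. The \emph{$\kappa$-mantle} $\Mk$ consists of the sets
which belong to every inner model of $\ZFC$ over which $V$ is generic for a
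forcing of size ${<}\kappa$.

We give a short combinatorial proof of Schlutzenberg's theorem that, for
weakly compact $\kappa$, $\Mk$ satisfies $\kappa$-$\DC$ and wellorders each
of its elements of size $\kappa$. The method also shows that for
inaccessible $\kappa$, $\Mk$ satisfies dependent choice of every length
${<}\kappa$.
\end{abstract}

\section{Introduction}

We begin with some terminology from set-theoretic geology \cite{FHR}. The
background theory is $\ZFC$, and sizes are computed in $V$ unless we say
otherwise. For a cardinal $\kappa$, an inner model $W\models\ZFC$ is a
\emph{${<}\kappa$-ground} if $V=W[G]$, where $G$ is $W$-generic for a poset
in $W$ of size ${<}\kappa$. It is a \emph{ground} if this holds for some
$\kappa$. Intersecting all grounds gives the \emph{mantle}, and intersecting
the ${<}\kappa$-grounds gives the \emph{$\kappa$-mantle} $\Mk$.

Usuba proved that the mantle models $\ZFC$ \cite{U1}, and that $\Mk$ models
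$\ZF$ if $\kappa$ is a strong limit and equals the mantle if $\kappa$ is
extendible \cite{U2}. He asked whether $\Mk$ always models $\ZFC$. It does
for measurable $\kappa$, by Schindler \cite{Sch}. On the other hand, Lietz
\cite{Li} produced a model in which $\kappa$ is Mahlo and $\kappa$-$\AC$
fails in $\Mk$. Between these results lies the main theorem of Schlutzenberg
\cite[Theorem 3.14]{S}, whose part 2, for $A\in\her_{\kappa^+}$, was also
observed by Lietz. Our purpose is to give it a simpler proof.

\begin{tm*}[\ref{tm:wc}]
\maintext
\end{tm*}

The proof in \cite{S} adapts Schindler's ultrapower argument. It builds an
elementary hull whose trace on each ${<}\kappa$-ground belongs to that ground
\cite[Lemma 3.11]{S}, applies a weak compactness embedding, and compares the
grounds and mantles of the resulting system of ultrapowers
\cite[Lemma 3.13]{S}. This involves defining grounds in a weak fragment of
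$\ZFC$ and tracking the absoluteness of the definition.

We replace these steps with one observation. Write $\Mk$ as the intersection
of a decreasing sequence $\seq{W_\alpha}_{\alpha<\kappa}$ of
${<}\kappa$-grounds. If $X_\alpha\in W_\alpha$ for each $\alpha$, then every
\emph{cluster point} of $\seq{X_\alpha}_{\alpha<\kappa}$ (Definition
\ref{dfn:cluster}) is in $\Mk$, by the approximation property. The tree
property supplies cluster points. The wellorder in part 2 is then a cluster
point of arbitrary wellorders, and the measure in part 3 is a cluster point
of principal ultrafilters.

For inaccessible $\kappa$, \cite[Theorem 3.15]{S} shows that $\Mk$ satisfies
choice for sequences of length ${<}\kappa$ from its $\her_{\kappa^+}$. Our
method removes the restriction to $\her_{\kappa^+}$ and gives dependent
choice. We have not seen this strengthening elsewhere. By Lietz' example, it
does not extend to $\gamma=\kappa$.

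\begin{tm*}[\ref{tm:inacc}]
\inacctext
\end{tm*}

Several ideas below come from earlier work. Applying the approximation
property to an increasing union goes back to Hamkins' argument for the
definability of grounds (see \cite{La} and \cite[\S4]{U1}). Taking a
wellorder from a ground lying below many others is the idea of Schindler's
proof. Lietz used the tree property to wellorder $V_\kappa\cap\Mk$ (see the
proof of \cite[Theorem 3.14]{S}). His tree lies in $\Mk$, whereas neither our
tree nor its nodes need to. From \cite{S} we keep the plan of reducing
$\kappa$-$\DC$ to wellordering a set of size $\kappa$, the arguments for weak
compactness in $\Mk$ and for part 4, and the use of Fodor's lemma in the
inaccessible case.

In \S\ref{sec:grounds} we review the facts about grounds that we need, all of
which also underlie \cite{S}, and introduce cluster points. The theorems are
proved in \S\ref{sec:choice}.

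\section{Grounds and cluster points}\label{sec:grounds}

The first fact lets us treat sequences of grounds as sequences of parameters.

\begin{fact}[Laver, Woodin, Hamkins; see \cite{La}, \cite{FHR}]\label{fact:def}
There is a formula $\varphi$ such that the grounds are exactly the classes
$\{x\mid\varphi(r,x)\}$, for $r\in V$. If $\kappa$ is inaccessible, each
${<}\kappa$-ground is given by some $r\in V_\kappa$.
\end{fact}

\begin{fact}[Hamkins \cite{H}]\label{fact:approx}
Let $\lambda>\omega$ be regular and $W$ be a ${<}\lambda$-ground.
\begin{enumerate}
\item (Covering) Each $a\sub W$ of size ${<}\lambda$ is contained in some
$a'\in W$ of size ${<}\lambda$.
\item (Approximation) If $X\sub W$ is a set and $X\cap a\in W$ for all
$a\in W$ of size ${<}\lambda$, then $X\in W$.
\end{enumerate}
\end{fact}

\begin{fact}[Usuba \cite{U1}, \cite{U2}]\label{fact:usuba}
Let $\kappa$ be inaccessible. Then $\Mk$ is an inner model of $\ZF$, and the
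intersection of fewer than $\kappa$ many ${<}\kappa$-grounds contains a
${<}\kappa$-ground.
\end{fact}

The first assertion is in \cite[\S2]{U2}. The second is known, but is usually
read off from the proof of \cite[Proposition 5.1]{U1}. For completeness we
deduce it, following Usuba's method, from two published statements:
\begin{enumerate}
\item[(a)] (Usuba \cite{U1}) The intersection of set many grounds contains a
ground.
\item[(b)] (Bukovsk\'y \cite{B}; for the bound see the appendix of \cite{SS})
Let $W\models\ZFC$ be an inner model and $\rho>\omega$ be regular. Suppose
that for each ordinal $\alpha$ and each $g:\alpha\to\OR$ there is $H\in W$
with $g(\beta)\in H(\beta)$ and $|H(\beta)|<\rho$ for all $\beta<\alpha$.
Then $W$ is a ground, via a poset of size at most $2^{2^\rho}$.
\end{enumerate}

\begin{proof}[Proof of the second assertion]
Let $N_i$, for $i<\nu$, be the given grounds. Fix a regular uncountable
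$\lambda$ with $\nu<\lambda<\kappa$ such that all are ${<}\lambda$-grounds.
By (a), take a ground $N\sub\bigcap_iN_i$. Say $V=N[G]$, where $G$ is generic
for a poset $\QQ\in N$ whose conditions are ordinals. Let
$\seq{D_\eta}_{\eta<\theta}\in N$ list the maximal antichains of $\QQ$ in
$N$, and let $f(\eta)$ be the element of $G\cap D_\eta$.

Call $F\sub\theta\times\QQ$ \emph{thin} if each section
$F(\eta)=\{q\mid(\eta,q)\in F\}$ has size ${<}\lambda$. By the
$\lambda$-chain condition, each thin set has a thin superset in any given
$N_i$. So there is an increasing $\lambda$-sequence of thin sets which starts
with $f$ and has cofinally many terms in each $N_i$. By approximation its
union $F$ is in each $N_i$, so $N[F]\sub\bigcap_iN_i$. Every
$g:\alpha\to\OR$ has a $\QQ$-name, and hence has the form
$g(\beta)=h(\beta,f(\eta_\beta))$, where $h:\alpha\times\QQ\to\OR$ and
$\seq{\eta_\beta}_{\beta<\alpha}$ are in $N$. Setting
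$H(\beta)=\{h(\beta,q)\mid q\in F(\eta_\beta)\}$, we see that (b) applies to
$N[F]$ with $\rho=\lambda^+$.
\end{proof}

\emph{For the rest of the paper, $\kappa$ is inaccessible.} By Fact
\ref{fact:def} we can list the ${<}\kappa$-grounds as
$\seq{N_\alpha}_{\alpha<\kappa}$. Using Fact \ref{fact:usuba}, recursively
choose ${<}\kappa$-grounds $W_\alpha\sub N_\alpha$ with $W_\alpha\sub W_\beta$
for all $\beta<\alpha$. Thus
\[ \seq{W_\alpha}_{\alpha<\kappa}\text{ is decreasing, and }
\Mk=\bigcap_{\alpha<\kappa}W_\alpha. \]

\begin{dfn}\label{dfn:cluster}
A set $X$ is a \emph{cluster point} of $\seq{X_\alpha}_{\alpha<\kappa}$ iff
for every set $a$ of size ${<}\kappa$, there are unboundedly many
$\alpha<\kappa$ with $X\cap a=X_\alpha\cap a$.
\end{dfn}

\begin{rem}\label{rem:cluster}
As $\kappa$ is regular, the union of a $\sub$-increasing $\kappa$-sequence is
a cluster point of it. Also, a cluster point of wellorders of a set $A$ is a
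wellorder of $A$. For it is a relation on $A$ which, on each countable subset
of $A$, agrees with a wellorder.
\end{rem}

\begin{lem}[Cluster points]\label{lem:cluster}
If $X_\alpha\in W_\alpha$ for all $\alpha<\kappa$, then every cluster point
$X$ of $\seq{X_\alpha}_{\alpha<\kappa}$ is in $\Mk$.
\end{lem}
\begin{proof}
Fix $\beta<\kappa$. For each $a$ of size ${<}\kappa$ there is
$\alpha\geq\beta$ with $X\cap a=X_\alpha\cap a$, and here
$X_\alpha\in W_\beta$. Taking $a$ to be a singleton gives $X\sub W_\beta$,
and taking $a\in W_\beta$ gives $X\cap a\in W_\beta$. So $X\in W_\beta$, by
approximation.
\end{proof}

\section{Choice in the $\kappa$-mantle}\label{sec:choice}

The method is easiest to see in the measurable case, so we start there.

\begin{fact}[Schindler \cite{Sch}]
If $\kappa$ is measurable, then $\Mk\models\ZFC$.
\end{fact}
\begin{proof}
Let $U$ be a nonprincipal $\kappa$-complete ultrafilter over $\kappa$. Given
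$A\in\Mk$, pick wellorders ${<_\alpha}\in W_\alpha$ of $A$, and put $x<^*y$
iff $\{\alpha\mid x<_\alpha y\}\in U$. By $\kappa$-completeness, $<^*$ is a
cluster point of $\seq{{<_\alpha}}_{\alpha<\kappa}$. So it wellorders $A$ and
belongs to $\Mk$.
\end{proof}

For sets of size $\kappa$, the tree property can take the place of $U$. Here
\emph{weakly compact} means inaccessible with the tree property.

\begin{lem}[Compactness]\label{lem:compact}
Suppose that $\kappa$ is weakly compact and $|B|\leq\kappa$. Then every
sequence $\seq{X_\alpha}_{\alpha<\kappa}$ of subsets of $B$ has a cluster
point $X\sub B$.
\end{lem}
\begin{proof}
Write $B$ as an increasing union $\bigcup_{\beta<\kappa}B_\beta$ of sets of
size ${<}\kappa$. Consider the tree whose $\beta$th level is
\[ \{(\beta,X_\alpha\cap B_\beta)\mid\beta\leq\alpha<\kappa\}, \]
where $(\beta,Y)$ is below $(\beta',Y')$ iff $\beta<\beta'$ and
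$Y=Y'\cap B_\beta$. Level $\beta$ is nonempty and has size at most
$2^{|B_\beta|}<\kappa$. So there is a cofinal branch
$\seq{(\beta,Y_\beta)}_{\beta<\kappa}$. Let $X=\bigcup_\beta Y_\beta$. For
each $\beta$, $X$ agrees on $B_\beta$ with some $X_\alpha$ such that
$\alpha\geq\beta$. This suffices, as each subset of $B$ of size ${<}\kappa$
is contained in $B_\beta$ for all large $\beta$.
\end{proof}

We need one more lemma for dependent choice, which we formulate with trees,
as in \cite{S}.

\begin{dfn}\label{dfn:DC}
Let $\gamma$ be a limit ordinal. A \emph{$\gamma$-$\DC$ tree} is a nonempty
set $T$ of sequences of length ${<}\gamma$, closed under initial segments, in
which every node has a proper extension. A \emph{maximal branch} of $T$ is a
sequence $b\notin T$ of limit length whose proper initial segments are all in
$T$. The principle \emph{$\gamma$-$\DC$} says that every $\gamma$-$\DC$ tree
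has a maximal branch.

A set $A$ is \emph{$T$-closed} iff for each $t\in T$ with $\rg(t)\sub A$,
there is $x\in A$ with $t^\frown\seq{x}\in T$.
\end{dfn}

Over $\ZF$, $\gamma$-$\DC$ implies $\omega$-$\DC$, and also choice for
families indexed by ordinals ${\leq}\gamma$.

A $T$-closed set $A$ and a wellorder $<$ of $A$ determine a \emph{leftmost
branch} $b$: as long as $b\rest\xi\in T$, let $b(\xi)$ be the $<$-least
$x\in A$ with $(b\rest\xi)^\frown\seq{x}\in T$. The recursion stops at a
limit stage ${\leq}\gamma$, so $b$ is a maximal branch of $T$. It is
absolute, so $b$ belongs to every inner model of $\ZF$ containing $T$, $A$
and $<$.

\begin{lem}[Closure]\label{lem:closure}
For each $\kappa$-$\DC$ tree $T\in\Mk$, there is a $T$-closed $A\in\Mk$ of
size ${\leq}\kappa$.
\end{lem}
\begin{proof}
Let $B=\bigcup_{t\in T}\rg(t)\in\Mk$. In $V$, pick for each $t\in T$ some
$x_t\in B$ with $t^\frown\seq{x_t}\in T$. We recursively choose
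$A_\alpha\in W_\alpha$ with $A_\alpha\sub B$ and $|A_\alpha|<\kappa$. At
stage $\alpha<\kappa$, let $D=\bigcup_{\beta<\alpha}A_\beta$. By
inaccessibility, the set
\[ D\cup\{x_t\mid t\in T\cap D^{<\alpha}\} \]
has size ${<}\kappa$. Cover it by a set in $W_\alpha$ of size ${<}\kappa$,
and intersect with $B$ to get $A_\alpha$.

The increasing union $A=\bigcup_{\alpha<\kappa}A_\alpha$ is in $\Mk$, by
Remark \ref{rem:cluster} and Lemma \ref{lem:cluster}. If $t\in T$ and
$\rg(t)\sub A$, then by regularity $x_t\in A_\alpha$ for all large $\alpha$.
So $A$ is $T$-closed.
\end{proof}

The main theorem now follows.

\begin{tm}[Schlutzenberg]\label{tm:wc}
\maintext
\end{tm}
\begin{proof}
Part 2: Pick wellorders ${<_\alpha}\in W_\alpha$ of $A$. By Lemma
\ref{lem:compact} with $B=A\times A$, they have a cluster point. It
wellorders $A$ by Remark \ref{rem:cluster}, and is in $\Mk$ by Lemma
\ref{lem:cluster}.

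Part 1: Let $T\in\Mk$ be a $\kappa$-$\DC$ tree. Take $A$ as in Lemma
\ref{lem:closure}, and by part 2, a wellorder of $A$ in $\Mk$. The resulting
leftmost branch is a maximal branch of $T$ in $\Mk$.

For $\alpha<\kappa$, part 2 gives a wellorder of $\pow(\alpha)\cap\Mk$ in
$\Mk$, necessarily of length ${<}\kappa$. So $\kappa$ is inaccessible in
$\Mk$. Any $\kappa$-tree in $\Mk$ has a cofinal branch $b$ in $V$. Each
proper initial segment of $b$ is the set of predecessors of a node, so is in
$\Mk$. As $b$ is the increasing union of these segments, $b\in\Mk$ by Lemma
\ref{lem:cluster}.

Part 3: Let $B=\pow(\kappa)\cap\Mk$ and
$U_\alpha=\{X\in B\mid\alpha\in X\}\in\Mk$. By Lemmas \ref{lem:compact} and
\ref{lem:cluster}, $\seq{U_\alpha}_{\alpha<\kappa}$ has a cluster point
$U\in\Mk$. A failure of $U$ to be a $\kappa$-complete ultrafilter in $\Mk$
would be witnessed by fewer than $\kappa$ elements of $B$. But on these, $U$
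agrees with some $U_\alpha$, which is such an ultrafilter. And $U$ is
nonprincipal, since $U$ agrees about $\{\beta\}$ with some $U_\alpha$ such
that $\alpha>\beta$.

The sharps are a standard consequence. Given $x\in B$, the model
$N=L[x,U]\sub\Mk$ satisfies $\ZFC$, and $U\cap N$ witnesses that $\kappa$ is
measurable there. Let $j:N\to N'\sub N$ be the ultrapower map. Every bounded
subset of a measurable cardinal has a sharp, and $x=j(x)\cap\kappa\in N'$ is
bounded in $j(\kappa)$. So $x^\#$ exists in $N'$. Since $N'$ is an inner
model, this is the true $x^\#$, and it belongs to $\Mk$.

Part 4: We work in $\Mk$, using part 1. If the ultrapower were illfounded,
$\omega$-$\DC$ would give functions $\seq{f_n}_{n<\omega}$ with
$\{\xi\mid f_{n+1}(\xi)\in f_n(\xi)\}\in\mu$ for all $n$. By countable
completeness these sets have a common element, contradicting Foundation. So
the ultrapower, being set-like, has a rank function, and hence is also
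wellfounded in $V$. The proof of \L o\'s' theorem uses choice only at the
existential step, to select a witness for each $\xi$ in a subset of $\gamma$.
Collection and $\kappa$-$\AC$ provide such a selection. So the ultrapower map
is fully elementary.
\end{proof}

If $\kappa$ is only inaccessible, we lose Lemma \ref{lem:compact} but still
have Lemma \ref{lem:closure}. For trees of height ${<}\kappa$ this is enough.

\begin{tm}\label{tm:inacc}
\inacctext
\end{tm}
\begin{proof}
Let $T\in\Mk$ be a $\gamma$-$\DC$ tree, and take $A$ as in Lemma
\ref{lem:closure}. Each $W_\alpha$ computes $\kappa^+$ correctly, so contains
a surjection $e_\alpha:\kappa\to A$. Write $A^\delta=e_0[\delta]$. For each
$\alpha$ there are club many $\delta<\kappa$ with
$e_\alpha[\delta]=A^\delta$. For each $\beta<\kappa$, fewer than $\kappa$
nodes of $T$ have range contained in $A^\beta$, so there is $g(\beta)<\kappa$
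such that each of them is extended in $T$ by an element of $A^{g(\beta)}$.

Let $S$ be the set of all $\delta<\kappa$ of cofinality $\gamma^+$ which are
closed under $g$ and satisfy $e_\alpha[\delta]=A^\delta$ for all
$\alpha<\delta$. By diagonal intersection, $S$ is stationary.

Let $\delta\in S$. Each sequence from $A^\delta$ of length ${\leq}\gamma$ is
a sequence from $A^\beta$ for some $\beta<\delta$. In particular, $A^\delta$
is $T$-closed. Pick a wellorder of $A$ in $W_\delta$, and let $b_\delta$ be
the leftmost branch determined by its restriction to $A^\delta$. For every
$\alpha<\delta$, the model $W_\alpha$ contains $T$, this wellorder, and
$A^\delta=e_\alpha[\delta]$. Hence
\[ b_\delta\in\bigcap_{\alpha<\delta}W_\alpha. \]

By Fodor's lemma there is a single $\beta<\kappa$ with
$\rg(b_\delta)\sub A^\beta$ for stationarily many $\delta\in S$. There are
fewer than $\kappa$ sequences from $A^\beta$ of length ${\leq}\gamma$, so
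some $b$ equals $b_\delta$ for unboundedly many $\delta$. Then $b$ is a
maximal branch of $T$, and $b\in\Mk$.
\end{proof}

\begin{rem}
All of \cite[Theorem 3.15]{S} follows. By Theorem \ref{tm:inacc}, $\Mk$ has
choice for all families indexed by ordinals ${<}\kappa$. Choosing surjections
from $\kappa$ onto transitive closures, we get
$\Mk\models$ ``$(\her_{\kappa^+})^{<\kappa}\sub\her_{\kappa^+}$''. By Lemma
\ref{lem:cluster}, $\Mk$ contains every $\kappa$-sequence whose proper
initial segments it contains.

Finally, for $\beta<\kappa$ the decreasing sequence
$\seq{V_{\beta+\omega}\cap W_\alpha}_{\alpha<\kappa}$ is eventually constant,
so $V_\beta\cap\Mk$ has a wellorder in $\Mk$. Thus in $\Mk$, $\kappa$ is
inaccessible and $\her_\kappa=V_\kappa\models\ZFC$. There, choice for
$\kappa$-sequences from $\her_\kappa$ selects a wellorder of each such
$V_\beta$, and is therefore equivalent to the wellorderability of $V_\kappa$.
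\end{rem}

\end{document}
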